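\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)}\ }
\DeclareMathOperator{\ini}{in}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}

\title{Gr\"obner Bases and Powers of Binomial Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_G$ be the ideal generated by the $2$-minors of a generic $2\times n$
matrix that correspond to the edges of a graph $G$. For every $G$ and every
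field, we construct universal Gr\"obner bases of $I_G^2$ and of $I_G^{(2)}$
from paths and blocks, and we give an irredundant primary decomposition of
$I_G^2$. It follows that $I_G^2=I_G^{(2)}$ if and only if $G$ is net-free,
which answers a question of Ene, Rinaldo and Terai. We also show that in
general no finite set of polynomials yields Gr\"obner bases of all the powers.
Even the symbolic Rees algebra of $I_G$ need not be Noetherian.
\end{abstract}

\section{Introduction}

Let $K$ be a field and $S=K[X_v,Y_v\mid v\in[n]]$, where
$[n]=\{1,\dots,n\}$. Put $[v,w]=X_vY_w-Y_vX_w$. The {\it binomial edge ideal}
of a simple graph $G$ on $[n]$ is
$$I_G=([v,w]\mid \{v,w\}\text{ is an edge of }G).$$

Ohtani \cite{Oht}, and independently Herzog, Hibi, Hreinsd\'ottir, Kahle and
Rauh \cite{HHHKR}, described a Gr\"obner basis of $I_G$ by paths of $G$. They
deduced that $I_G$ is radical and computed its primary decomposition.

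Rauh \cite{Rauh} extended the Gr\"obner basis to matrices with more rows.
Badiane, Burke and Sk\"oldberg \cite{BBS} found a {\it universal} Gr\"obner
basis of $I_G$, that is, one which works for every monomial order. Conca,
De Negri and Gorla \cite{CDG} computed the multigraded generic initial ideal.

The powers $I_G^k$ and the symbolic powers $I_G^{(k)}$ are understood for
special graphs. Ene and Herzog \cite{EH} and Ene, Rinaldo and Terai \cite{ERT}
treated closed graphs, those whose edges already give a Gr\"obner basis. Some
block graphs are treated in \cite{ERT,JBR}, where the main tool is again the
initial ideal of $I_G$.

A {\it net} is a triangle with a pendant edge at each vertex, and $G$ is
{\it net-free} if no induced subgraph is a net. Ene, Rinaldo and Terai checked
that $I_G^2=I_G^{(2)}$ is equivalent to net-freeness for $n\le8$, and asked
about the general case \cite[Question 5.6]{ERT}. Amalore Nambi and Selvaraja
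\cite{NS} recently proved the equivalence for almost complete intersections.
They showed that it fails for cubes, and they record the case of squares as
open.

In this paper we extend both the Gr\"obner basis and the primary decomposition
of \cite{Oht,HHHKR} to the square of $I_G$, with no hypothesis on the graph,
the field or the monomial order. Products of two path binomials do not
suffice. One needs further products of two minors, and certain $3\times3$
determinants, both governed by the blocks of a graph.

One would like to have more, namely a finite list of polynomials whose
products give Gr\"obner bases of all the powers, as the edges do for a closed
graph. We prove that such a list does not exist in general, either for
ordinary or for symbolic powers. We do not describe the individual powers with
$k\ge3$.

Section~2 introduces the polynomials of the bases and a sorting operation on
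monomials. Section~3 proves that they form universal Gr\"obner bases
(Theorem~\ref{main}). Section~4 gives the primary decomposition
(Theorem~\ref{dec}) and the criterion by nets. Section~5 contains the two
negative results on higher powers (Theorems~\ref{prism} and~\ref{nonnoeth}).

\section{Preliminaries}

\para\label{known}
Put $\mm_v=(X_v,Y_v)$. For $T\subset[n]$, the ideal
$$P_T(G)=\sum_{v\in T}\mm_v+([v,w]\mid v,w\text{ lie in one component of }
G\setminus T)$$
is prime, and $I_G=\bigcap_TP_T(G)$. The minimal primes are given by the
{\it cut sets} $T$, those in which every vertex is adjacent to at least two
components of $G\setminus T$ \cite[Theorem 3.2, Corollary 3.9]{HHHKR}. The
powers of $P_T(G)$ are primary, so $I_G^{(k)}=\bigcap_TP_T(G)^k$ \cite{EH}.

We grade $S$ by $\deg X_v=\deg Y_v=e_v\in\mathbb Z^n$, and also by the total
degree in the $Y_v$. {\it Homogeneous} refers to both gradings, and
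{\it degree} to the first. We use two consequences of the above.

(1) Let $W$ induce a connected subgraph. If a homogeneous
$f\in([v,w]\mid v,w\in W)$ has positive degree at every vertex of $W$, then
$f\in I_G$. Indeed, $f$ lies in every $P_T(G)$.

(2) If $f\in I_G^{(2)}$, then $f$ and its first partial derivatives lie in
$I_G$, since they lie in every $P_T(G)$.

\para
For $d\in\mathbb N^n$, let $G^d$ be the graph with $d_v$ vertices, called
{\it letters}, over each $v\in[n]$. Distinct letters over the same vertex are
{\it twins}. Two letters are adjacent if they are twins or lie over adjacent
vertices. A letter which has a twin is never a cut vertex of $G^d$.

We take variables $x_a,y_a$ for each letter $a$, and put
$[a,b]=x_ay_b-y_ax_b$. A {\it word} is a monomial containing exactly one of
$x_a,y_a$ for each letter $a$. We then say that $a$ {\it is an $x$}, or
{\it is a $y$}, in that word. The ring map $\pi$ given by $x_a\mapsto X_v$,
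$y_a\mapsto Y_v$ for $a$ over $v$ sends the words onto the monomials of degree
$d$, and $I_{G^d}$ into $I_G$.

\para
A {\it block} of a graph is a maximal connected subgraph without a cut vertex
of its own. Let $B$ be a block with at least two vertices. Deleting the edges
of $B$ splits the component containing $B$ into the {\it branches} of $B$.
Each branch contains exactly one vertex of $B$, its {\it root}. Only the root
has neighbors outside the branch, and the rest of the component is connected.
We say that $B$ {\it separates} some given sets if they lie in the union of
the branches and no branch meets two of them.

\para\label{types}
For six distinct letters, put
$$D(a_1,b_1;a_2,b_2;a_3,b_3)=\det\begin{pmatrix}
x_{a_1}x_{b_1}&y_{a_1}x_{b_1}&y_{a_1}y_{b_1}\\
x_{a_2}x_{b_2}&y_{a_2}x_{b_2}&y_{a_2}y_{b_2}\\
x_{a_3}x_{b_3}&y_{a_3}x_{b_3}&y_{a_3}y_{b_3}\end{pmatrix}.$$
We consider four types of polynomials on $G^d$. In each of them, $M$ is any
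product of one variable for each of the remaining letters.
\begin{itemize}
\item[(I)] $M[a,b][a',b']$, where there are disjoint paths from $a$ to $b$ and
from $a'$ to $b'$.
\item[(II)] $M[a,b][a',b']$, where $a,b,a',b'$ lie in four different branches
of a block.
\item[(III)] $M\cdot D(a_1,b_1;a_2,b_2;a_3,b_3)$, where the three pairs
$\{a_i,b_i\}$ are separated by a block with at least four vertices.
\item[(IV)] $M\cdot D(a_1,b_1;a_2,b_2;a_3,b_3)$, where the three pairs are
separated by a block which is a triangle.
\end{itemize}
Let $\cG$ be the set of nonzero images under $\pi$ of the polynomials of types
I, II, III with $d\in\{0,1,2\}^n$. Let $\cG'$ be defined in the same way using
all four types. Both sets are finite.

\begin{lemma}\label{member}
We have $\cG\subset I_G^2$ and $\cG'\subset I_G^{(2)}$.
\end{lemma}

\begin{proof}
Put $\Gamma=G^d$. Type I lies in $I_\Gamma^2$ by (\ref{known})(1).

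For type II, apply Menger's theorem in the block and extend the paths inside
the branches. We get two disjoint paths from $\{a,a'\}$ to $\{b,b'\}$, and two
from $\{a,b'\}$ to $\{b,a'\}$. So either $M[a,b][a',b']$ is of type I, or both
terms on the right of the Pl\"ucker relation
$$M[a,b][a',b']=M[a,a'][b,b']-M[a,b'][b,a']$$
are. It follows that $M[a,b][a',b']\in I_\Gamma^2$ whenever a block separates
$\{a,b\}$ and $\{a',b'\}$: if one pair lies in a single branch, the polynomial
is of type I.

For any letter $w$, expansion along the last column gives
\begin{equation}\label{id1}
x_wD=\sum y_{a_i}x_{b_j}x_{b_k}[w,b_i][a_j,a_k],
\end{equation}
summed over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. Taking $w=b_1$, we
obtain
\begin{equation}\label{id2}
D=y_{a_2}x_{b_3}[b_1,b_2][a_3,a_1]+y_{a_3}x_{b_2}[b_1,b_3][a_1,a_2].
\end{equation}
Exchanging $x$ with $y$ and each $a_i$ with $b_i$ changes only the sign of
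$D$, so there is a formula like (\ref{id1}) for $y_wD$.

Consider type III. If some pair, say $\{a_1,b_1\}$, meets two branches, then
each term of (\ref{id2}) involves two separated pairs. Otherwise there is a
letter $w$ in a fourth branch, and the same holds for each term in the formula
for $x_wD$ or $y_wD$. Thus $MD\in I_\Gamma^2$.

For type IV we show that $MD\in P_T(\Gamma)^2$ for every set $T$ of letters.
This is clear by degree if $|T|\ge2$, and by (\ref{id2}) if $T=\emptyset$. If
$T=\{t\}$, then two of the pairs, say the first two, lie in one component of
$\Gamma\setminus t$. By (\ref{id2}) and the degree at $t$, we have
$MD\in(x_t,y_t)([a_1,a_2],[b_1,b_2])\subset P_T(\Gamma)^2$.

Now apply $\pi$. It maps $P_{\tilde T}(\Gamma)$ into $P_T(G)$, where
$\tilde T$ is the set of letters over $T\subset[n]$.
\end{proof}

\para\label{weights}
Fix a monomial order $<$ on $S$ and a degree $d$. Choose real weights of the
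variables which induce $<$ on the monomials of total degree at most
$\max(2,\sum d_v)$. Let $\omega_v$ be the weight of $Y_v$ minus the weight of
$X_v$. These numbers are distinct.

We identify the letters over $v$ with real numbers very close to $\omega_v$,
chosen so that different sets of letters have different sums. Then twins are
consecutive. We order the words by their {\it weight}, the sum of the letters
which are $y$'s. If $\pi(m)<\pi(m')$, then $m<m'$.

A {\it descent} of a word is a pair of letters $a<b$ such that $a$ is an $x$
and $b$ is a $y$. Exchanging the two lowers the weight. A word is {\it sorted}
on a set of letters if it has no descent inside that set.

The {\it lift} of a polynomial $f$ of degree $d$ is obtained by replacing each
monomial by the unique word over it which is sorted on every set of twins. The
initial word of the lift lies over $\ini f$.

\para\label{sorting}
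For a partition $\cC$ of the letters, let $s_\cC$ be the linear map which
sorts each word on each part, keeping the number of $y$'s in that part. It has
the following properties.

(1) If $\ini g$ is sorted on all parts, then $s_\cC(g)\ne0$ and
$\ini s_\cC(g)=\ini g$.

(2) If $\cC$ refines $\cC'$, then $s_{\cC'}s_\cC=s_{\cC'}$.

(3) Let $\cC$ consist of the components of $G^d$, and put
$T_0=\{v\mid d_v=0\}$. If $g$ is a linear combination of words with
$\pi(g)\in P_{T_0}(G)$, then $s_\cC(g)=0$. In particular this holds if
$\pi(g)\in I_G$.

For (3), note that $s_\cC$ factors through $\pi$, and that it identifies the
two terms of a monomial multiple of $[v,w]$ when $v,w$ are in one component.

By (1) and (3), the initial word of the lift of a nonzero homogeneous element
of $I_G$ has a descent inside a component. This is the description of
$\ini I_G$ by paths in \cite{Oht,HHHKR,BBS}.

\section{Gr\"obner Basis}

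\begin{theorem}\label{main}
For every graph $G$, every field $K$ and every monomial order on $S$, the set
$\cG$ is a Gr\"obner basis of $I_G^2$, and $\cG'$ is a Gr\"obner basis of
$I_G^{(2)}$.
\end{theorem}

\begin{example}
Let $G$ be the cycle $1$--$3$--$2$--$4$--$1$, with
$\omega_1<\dots<\omega_4$. Then $[1,2][3,4]$ is of type II. Its initial
monomial $X_1Y_2X_3Y_4$ does not lie in $(\ini I_G)^2$.

Let $G$ be the complete graph on $\{w,p,q,r\}$ together with pendant edges
$\{p,p'\}$, $\{q,q'\}$, $\{r,r'\}$. Order the vertices so that $w$ is first,
$p<p'$, $q<q'$ and $r<r'$. Then $y_wD(p,p';q,q';r,r')$ is of type III. Any two
descents of its initial word leave a common pendant edge, so one vertex
disconnects both. Hence types I and II alone do not give a Gr\"obner basis of
$I_G^2$.
\end{example}

The rest of this section is devoted to the proof.

\para
For a linear combination $g$ of words, let $\mu_a(g)$ be the sum of the
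coefficients of the words in which $a$ is a $y$. We call $g$ {\it balanced} if
all its words have the same number of $y$'s, the sum of all its coefficients
is zero, and $\mu_a(g)=0$ for every $a$. For example, $M[a,b][a',b']$ is
balanced.

Suppose that $g$ is balanced and that its words are sorted on a set $C$. Such
a word has at least $j\ge1$ $y$'s in $C$ if and only if the $j$-th letter of
$C$ is a $y$. Therefore, for every $j\ge0$,
\begin{equation}\label{marg}
\text{the coefficients of the words with exactly $j$ $y$'s in $C$ sum to zero.}
\end{equation}

\begin{lemma}\label{key}
Color the letters arbitrarily. Let $g\ne0$ be balanced, with all its words
sorted on each color. Then $u=\ini g$ satisfies one of the following.
\begin{itemize}
\item[\rm(a)] It has two descents whose four letters have four different
colors.
\item[\rm(b)] It is the initial word of some
$M\cdot D(a_1,b_1;a_2,b_2;a_3,b_3)$, where no color meets two of the pairs.
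Moreover
$$u=Mx_{a_1}x_{b_1}y_{a_2}x_{b_2}y_{a_3}y_{b_3},\qquad
a_1<a_2<b_2<b_3,\quad a_1<b_1,\quad a_3<b_3.$$
The letters $a_2,b_2$ have the same color. So do $a_1,b_1$ if $b_1<b_3$, and
so do $a_3,b_3$ if $a_1<a_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $u$ does not satisfy (a).

{\it Step 1: we may assume that no word of $g$ satisfies {\rm(a)}.}
Suppose that a word $m<u$ of $g$ does. In its two descents, replace each $x$
by the first $x$ of the same color, and each $y$ by the last $y$ of the same
color. The new pairs are still descents. They give a balanced polynomial
$M[a,b][a',b']$ with initial word $m$, all of whose words are sorted on each
color. Subtract a multiple of it to remove $m$. Doing this always for the
largest such $m$, we finish in finitely many steps without changing $u$.

{\it Step 2: windows.}
The {\it window} of a word is the interval of letters from its first $x$ to
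its last $y$. It is the set of letters which occur in descents. We claim that
the window of each word of $g$ has at most three colors.

Otherwise, let $m$ be the largest word of $g$ violating this. The descents of
$m$ define a graph on the colors of its window. This graph has at least four
vertices, no isolated vertex and no two disjoint edges, so it is a star. Let
$C$ be the color at its center. Then $m$ is sorted on the complement of $C$.

By (\ref{marg}), another word $m'$ of $g$ agrees with $m$ on $C$. Sorting $m'$
on the complement of $C$ gives $m$. Hence $m'>m$, and the window of $m'$
contains that of $m$. This contradicts the choice of $m$.

{\it Step 3: reduction to three classes.}
List the maximal intervals of letters having at most three colors as
$W_1,W_2,\dots$, from left to right. There is a map $\kappa$ from the letters
to $\{1,2,3\}$ such that, inside each $W_i$, two letters have the same value
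if and only if they have the same color. Indeed, $W_{i+1}$ meets
$W_1\cup\dots\cup W_i$ only inside $W_i$, so $\kappa$ can be extended one
interval at a time. We call the fibers of $\kappa$ {\it classes}.

A descent of a word of $g$ joins two different colors inside some $W_i$. So
every word of $g$ is sorted on each class. Such a word is determined by the
numbers $j_1,j_2,j_3$ of $y$'s in the classes. Replacing it by
$z_1^{j_1}z_2^{j_2}z_3^{j_3}$ turns $g$ into a nonzero form $\varphi$. By
(\ref{marg}), $\varphi(z,1,1)=\varphi(1,z,1)=\varphi(1,1,z)=0$. Therefore
$$\varphi=(z_1-z_2)(z_1-z_3)(z_2-z_3)\,\psi$$
for some form $\psi$.

{\it Step 4: convexity.}
The weight of a word sorted on the classes is
$\Phi_1(j_1)+\Phi_2(j_2)+\Phi_3(j_3)$, where $\Phi_i(j)$ is the sum of the
first $j$ letters of the $i$-th class. Interpolated linearly, each $\Phi_i$ is
convex. So the maximum of the weight on the Newton polygon of $\varphi$ is
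attained at a vertex, and this vertex is the exponent of $u$.

That polygon is the Minkowski sum of the Newton polygon of $\psi$ and the
hexagon whose vertices are the permutations of $(0,1,2)$. After renumbering
the classes, the exponent of $u$ is thus $\varepsilon+(0,1,2)$ for a vertex
$\varepsilon$ of the Newton polygon of $\psi$. The five other points
$\varepsilon+\sigma$, with $\sigma$ a permutation of $(0,1,2)$, lie in the
Newton polygon of $\varphi$. Hence they correspond to words, and these words
are smaller than $u$.

Let $a_i<b_i$ be the letters in positions $\varepsilon_i+1$ and
$\varepsilon_i+2$ of the $i$-th class. The six words are the terms of some
$M\cdot D(a_1,b_1;a_2,b_2;a_3,b_3)$, and $u$ has the form given in (b). That
$u$ is the largest of the six means
\begin{equation}\label{ineq}
\begin{gathered}
a_1<a_2,\qquad b_2<b_3,\qquad a_1+b_2<a_3+b_3,\\
a_1+b_1<a_2+b_3,\qquad a_1+b_1<a_3+b_3.
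\end{gathered}
\end{equation}

{\it Step 5: return to the colors.}
The window of $u$ is the interval from $a_1$ to $b_3$. It meets all three
classes, so it has exactly three colors. Name them $1,2,3$ according to
$\kappa$. Then $a_1,a_2,b_2,b_3$ have colors $1,2,2,3$.

If no other color occurs between $a_1$ and $\max(b_1,b_3)$, then $b_1$ has
color $1$. Otherwise, replace $b_1$ by the first letter after $b_3$ whose color
is not $1,2,3$. This letter is an $x$ in $u$ and is at most $b_1$.
Symmetrically, either $a_3$ has color $3$, or we replace it by the last letter
before $a_1$ whose color is not $1,2,3$. That letter is a $y$ in $u$ and is at
least $a_3$.

These replacements preserve (\ref{ineq}). At most one of them occurs, since
$b_1>b_3$ and $a_3<a_1$ together contradict the last inequality. So no color
meets two pairs, and (b) holds.
\end{proof}

For a triangle $\Delta$ of $G$, let $G_\Delta$ be $G$ with the three edges of
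$\Delta$ deleted.

\begin{proposition}\label{step}
Let $f\in I_G^{(2)}$ be nonzero and homogeneous of degree $d$, and let $u$ be
the initial word of its lift. Then $\ini f$ is divisible by $\ini F$ for some
$F\in\cG'$. We can take $F\in\cG$ unless the following holds.
\begin{itemize}
\item[$(*)$] There is a triangle $\Delta=\{p,q,r\}$ of $G$ with
$d_p=d_q=d_r=1$, such that $p,q,r$ lie in three different components of
$(G_\Delta)^d$, each with at least two letters, and $u$ is sorted on every
component of $(G_\Delta)^d$.
\end{itemize}
\end{proposition}

We prove this in (\ref{pf1})--(\ref{pf5}). Put $\Gamma=G^d$, and let $g$ be
the lift of $f$. The main task is to show that $u$ is the initial word of a
polynomial of one of the four types. If two descents of $u$ are joined by
disjoint paths, then type I works. Until (\ref{pf4}) we assume that they are
not.

\para\label{pf1}
By (\ref{sorting}), $u$ has a descent inside some component $\Gamma_0$ of
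$\Gamma$. By our assumption, $u$ is sorted on the other components. Sort $g$
on those components, and take the coefficient of the part of $u$ outside
$\Gamma_0$. This is a combination of words on $\Gamma_0$ whose initial word is
the restriction of $u$. In (\ref{pf1})--(\ref{pf3}) we write $\Gamma,g,u$ for
these restricted objects. They have the following properties.

(1) The sum of the coefficients of $g$ is zero.

(2) For every $v$, the sum of the $\mu_a(g)$ over the letters $a$ over $v$ is
zero.

(3) Let $a$ be a letter without a twin, and let $\cC_a$ consist of $\{a\}$ and
the components of $\Gamma\setminus a$. Then $s_{\cC_a}(g)=0$.

These follow from (\ref{known})(2) and (\ref{sorting})(3). For (1) we use $f$,
and for (2) we use $Y_v\,\partial f/\partial Y_v$. For (3), with $a$ over $v$,
we use $\partial f/\partial X_v$ and $\partial f/\partial Y_v$, which have
degree $d-e_v$.

\para\label{pf2}
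We claim that there is a block $B$ such that $u$ is sorted on every branch of
$B$. Suppose not, and consider the tree of blocks and cut vertices of
$\Gamma$.

Each block has a branch containing a descent. The root of this branch is a cut
vertex, and we let the block point to it. For each cut vertex $a$, some
component of $\Gamma\setminus a$ contains a descent, by (\ref{pf1})(3) and
(\ref{sorting})(1). We let $a$ point to the block through $a$ which meets this
component.

A tree has fewer edges than nodes, so some block and some cut vertex point to
each other. Then a branch and its complement both contain descents. These two
sets are disjoint and connected, contrary to our assumption.

\para\label{pf3}
Color the letters by the branches of $B$. Let $g_1$ be obtained by sorting $g$
on each color. Then $\ini g_1=u$. We shall modify $g_1$ to make it balanced.

Let $C$ be a branch whose root $r$ has no twin. Both $\cC_r$ and the partition
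into colors refine $\cC=\{C,\Gamma\setminus C\}$. Hence $s_\cC(g_1)=0$. As the
words of $g_1$ are already sorted on $C$, we get $\mu_a(g_1)=0$ for all
$a\in C$.

Suppose instead that a root has a twin. Then all the letters
$c_1<\dots<c_\ell$ over its vertex lie in $B$, and each is a branch by itself.
By (\ref{pf1})(2), $\sum_i\mu_{c_i}(g_1)=0$. For $i<\ell$, let $m_i$ be the
word which contains $x_{c_i}y_{c_{i+1}}$, is sorted on the set of all other
letters, and has as many $y$'s as $u$. Let $m_i'<m_i$ be obtained by
exchanging this descent. Both words are sorted on each color. The difference
$m_i-m_i'$ has $\mu_{c_{i+1}}=1$ and $\mu_{c_i}=-1$, and all its other
$\mu_a$ vanish. Subtracting from $g_1$ suitable multiples of these
differences, for all sets of twins in $B$, we get a balanced $g_2$.

The word $m_i$ has exactly one descent formed by consecutive letters, namely
$c_i<c_{i+1}$. So the words $m_i$ are distinct from each other. They are also
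distinct from $u$, which is sorted on twins. Thus $g_2\ne0$, and $\ini g_2$ is
$u$ or some $m_i$. In both cases of Lemma~\ref{key}, $\ini g_2$ has two
disjoint descents. But all descents of $m_i$ share a letter. Hence
$\ini g_2=u$.

By Lemma~\ref{key}, $u$ is the initial word of a polynomial of type II, III or
IV. In type IV, $B$ is a triangle whose branches have at least two letters
each. Its vertices are then cut vertices and have no twins, so $(*)$ holds.

\para\label{pf4}
We return to the whole of $G^d$, multiplying by the part of $u$ outside
$\Gamma_0$. In every case $u=\ini\tilde F$ for a polynomial $\tilde F$ of one
of the four types, and type IV occurs only under $(*)$. Since $u$ is sorted on
twins, it is the smallest word over $\pi(u)$. So all other words of $\tilde F$
lie over smaller monomials, and $\ini\pi(\tilde F)=\pi(u)=\ini f$.

\para\label{pf5}
It remains to reduce to $d\in\{0,1,2\}^n$. Call the four or six letters
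outside $M$ {\it distinguished}.

In type I, take the two paths induced. The ends of a path are not twins,
because $\pi(\tilde F)\ne0$. So each path has at most one letter over any
vertex. If $d_v\ge3$, we can delete a letter over $v$ lying on neither path.

In the other types, at most two distinguished letters lie over any vertex $v$.
For type II this holds because $\pi(\tilde F)\ne0$. For types III and IV,
suppose that there are three. They meet two pairs, so each letter over $v$ is
a color by itself. By Lemma~\ref{key}(b), the three do not include $a_2$ or
$b_2$, so they include both $a_1,b_1$ or both $a_3,b_3$. In the first case
$b_1>b_3$, and in the second case $a_3<a_1$. Since twins are consecutive,
$a_2$ then lies over $v$, a contradiction.

So if $d_v\ge3$, we can delete an undistinguished letter over $v$. Two of its
twins remain. Hence the blocks and branches are unchanged apart from the loss
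of this letter. Type III does not turn into type IV, because a triangle
containing twins cannot separate three pairs.

Each deletion divides $\pi(\tilde F)$ by a variable and keeps the type. This
proves Proposition~\ref{step}.\qed

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion on $I_G^{(2)}$ follows from Lemma~\ref{member} and
Proposition~\ref{step}. For $I_G^2$, it is enough to exclude $(*)$ when
$f\in I_G^2$. Any two edges of $\Delta$ share a vertex, so
\begin{equation}\label{contain}
I_G^2\subset I_{G_\Delta}+\mm_p^2+\mm_q^2+\mm_r^2 .
\end{equation}
Under $(*)$, $f$ has degree one at $p,q,r$, and hence $f\in I_{G_\Delta}$.
This contradicts (\ref{sorting})(1) and (3) for the graph $G_\Delta$.
\end{proof}

\section{Primary Decomposition}

\para
Let $\Delta=\{p,q,r\}$ be a triangle of $G$, and let $T$ be a cut set of
$G_\Delta$ disjoint from $\Delta$. We call $(\Delta,T)$ a {\it net pair} if
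$p,q,r$ lie in three different components of $G_\Delta\setminus T$, each with
at least two vertices. For a net pair, put
$$Q_{\Delta,T}=P_T(G_\Delta)+\mm_p^2+\mm_q^2+\mm_r^2,\qquad
\pp_{\Delta,T}=P_T(G_\Delta)+\mm_p+\mm_q+\mm_r .$$

\begin{theorem}\label{dec}
For every graph $G$,
$$I_G^2=\bigcap_{T\text{ a cut set of }G}P_T(G)^2\ \cap
\bigcap_{(\Delta,T)\text{ a net pair}}Q_{\Delta,T}$$
is an irredundant primary decomposition. The embedded primes of $I_G^2$ are
exactly the ideals $\pp_{\Delta,T}$.
\end{theorem}

Different net pairs may give the same prime. Intersecting their components
gives a minimal primary decomposition.

\begin{proof}
{\it The ideal $Q_{\Delta,T}$ is $\pp_{\Delta,T}$-primary.}
The ring $R=S/P_T(G_\Delta)$ is an $\mathbb N^n$-graded domain. Its quotient
$S/Q_{\Delta,T}$ is the direct sum of the $R_d$ with $d_p,d_q,d_r\le1$. This
sum is torsion-free over the domain $R'$ formed by the $R_d$ with
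$d_p=d_q=d_r=0$. The other summands form a nilpotent ideal. So an element is
nilpotent or a nonzerodivisor according as its component in $R'$ is zero or
not.

{\it The equality.}
The inclusion $\subset$ follows from (\ref{contain}). Let $f\ne0$ be a
homogeneous element of the right side, of degree $d$. By
Proposition~\ref{step}, it suffices to exclude $(*)$, for then the two sides
have the same initial ideal.

Suppose that $(*)$ holds, and put $T_0=\{v\mid d_v=0\}$. Choose a minimal
prime $P_T(G_\Delta)$ of $I_{G_\Delta}$ inside $P_{T_0}(G_\Delta)$. Then
$T\subset T_0$. None of $[p,q]$, $[p,r]$, $[q,r]$ lies in $P_{T_0}(G_\Delta)$,
so $p,q,r$ lie in different components of $G_\Delta\setminus T$. Thus
$(\Delta,T)$ is a net pair. Since $f\in Q_{\Delta,T}$ has degree one at
$p,q,r$, we get $f\in P_T(G_\Delta)\subset P_{T_0}(G_\Delta)$. This
contradicts (\ref{sorting})(1) and (3).

{\it Irredundancy.}
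Fix a net pair $(\Delta,T)$, and choose neighbors $p',q',r'$ of $p,q,r$ in
$G_\Delta\setminus T$. The six vertices induce a net. Hence
$F=\pi(D(p,p';q,q';r,r'))$ is of type IV and lies in $I_G^{(2)}$.

Substitute $(1,0)$, $(0,1)$, $(1,1)$ for the columns of the three pairs, and
zero for all other columns. This kills $P_T(G_\Delta)$ but not $F$. As $F$ has
degree one at $p,q,r$, it follows that $F\notin Q_{\Delta,T}$.

A triangle $\Delta'\ne\Delta$ contains at most one edge of the net. So two of
the three pairs still form a connected set in $G_{\Delta'}$. By (\ref{id2})
and (\ref{known})(1), $F\in I_{G_{\Delta'}}$. Thus $F$ lies in every
$Q_{\Delta',T'}$.

For a net pair $(\Delta,T')$ with $T'\ne T$, there is an element of
$P_{T'}(G_\Delta)$ outside $\pp_{\Delta,T}$. If $T'\not\subset T$, take $X_t$
with $t\in T'\setminus T$. Otherwise some $t\in T\setminus T'$ is adjacent to
two components of $G_\Delta\setminus T$. Take $[v,w]$ with
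$v,w\notin\Delta$ in these two components.

The product of $F$ and these elements lies in every component except
$Q_{\Delta,T}$. So $Q_{\Delta,T}$ cannot be omitted. It does not contain
$I_G^{(2)}$, so its radical is not a minimal prime. The remaining components
belong to the distinct minimal primes and cannot be omitted either.
\end{proof}

\begin{corollary}\label{net}
We have $I_G^2=I_G^{(2)}$ if and only if $G$ is net-free.
\end{corollary}

\begin{proof}
We saw that a net pair gives an induced net. Conversely, let $T_0$ be the
complement of an induced net with triangle $\Delta$. As above, a minimal prime
of $I_{G_\Delta}$ inside $P_{T_0}(G_\Delta)$ gives a net pair.
\end{proof}

The necessity of net-freeness was already known \cite{ERT}.

\section{Higher Powers}

Suppose that finitely many polynomials $g_i\in I_G^{k_i}$ have the property
that, for every $k$, their products with $\sum k_i=k$ form a Gr\"obner basis
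of $I_G^k$. Then the algebra $\bigoplus_k\ini(I_G^k)\tau^k\subset S[\tau]$ is
finitely generated. The same holds for symbolic powers. We show that finite
generation fails in both cases.

\begin{theorem}\label{prism}
Let $G$ be the prism, formed by the triangles $\{1,2,3\}$, $\{4,5,6\}$ and the
edges $\{1,4\}$, $\{2,5\}$, $\{3,6\}$. For every field and every monomial
order, $\mathcal A=\bigoplus_k\ini(I_G^k)\tau^k$ is not finitely generated.
\end{theorem}

\begin{proof}
Put $I=I_G$ and $\mathbf 1=(1,\dots,1)$. Let $L$ be the span of all products
of three minors which have degree $\mathbf 1$. Order the vertices by the
$\omega_v$. By the Pl\"ucker relations, the five noncrossing perfect matchings
span $L$. Their initial words, read in this order, are
$$u_0=xxxyyy,\ \ u_1=xxyxyy,\ \ u_2=xxyyxy,\ \ u_3=xyxxyy,\ \ u_4=xyxyxy.$$
So $\dim L=5$. The relations among these monomials of $S$ are generated by
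$u_1u_4=u_2u_3$. Hence they have $\sum_{i\le j}(i+1)^2=j^3/3+O(j^2)$ distinct
products with $j$ factors.

The subspace $L'=(I^3)_{\mathbf 1}$ is spanned by
$$[1,4][2,5][3,6],\quad[1,4][2,3][5,6],\quad[2,5][1,3][4,6],\quad
[3,6][1,2][4,5].$$
They are independent: making two of the minors $[1,4],[2,5],[3,6]$ vanish
kills all but one of the last three and also kills the first. For any division
of the vertices into two triples, one of these four matchings joins the two
triples. So $u_0\in\ini L'$, and exactly one of $u_1,\dots,u_4$ is missing
from $\ini L'$. Call it $u$. Then $uu'=u''u'''$ with
$u',u'',u'''\in\ini L'$.

Put $h=[2,3][6,4][1,5]$ and $h'=[3,1][5,6][2,4]$. Setting the columns $4,5,6$
equal to the columns $1,2,3$ kills $L'$ and $h+h'$, but not $h$. Therefore
$L=L'\oplus Kh$ and $h+h'\in L'$. Moreover $hh'\in I^6$, because
$[1,5][2,4]=[1,4][2,5]-[1,2][4,5]$. Thus $h^2\in I^3h+I^6$, and
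$f^j\in I^{3j-3}$ for all $f\in L$ and $j\ge1$. In particular
$u^j\tau^{3j-3}\in\mathcal A$.

Assume that $\mathcal A$ is finitely generated. Since
$\mathcal A[u\tau^3]\subset\mathcal A+\mathcal A\tau^3$, the monomial
$u\tau^3$ is integral over $\mathcal A$. As $\mathcal A$ is spanned by
monomials, $u^N\in\ini(I^{3N})$ for some $N\ge1$. Using $uu'=u''u'''$, we see
that $(u')^N$ times any product of $j$ of the $u_i$ lies in
$\ini(I^{3(j+N)})$. Hence
$$\dim(I^{3j})_{j\mathbf 1}\ge j^3/3+O(j^2).$$

On the other hand, $(I^{3j})_{j\mathbf 1}$ is spanned by the products of edges
which cover every vertex $j$ times. Such a product is determined by the
exponents $c_1,c_2,c_3$ of $[1,4],[2,5],[3,6]$. Indeed, $[2,3]$ and $[5,6]$
have exponent $(j+c_1-c_2-c_3)/2$, and similarly for the other edges. So
$c_1+c_2+c_3\equiv j\pmod 2$, and $c/j$ lies in the convex hull of
$0,e_1,e_2,e_3,(1,1,1)$. This polytope has volume $1/2$. The dimension is
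therefore at most $j^3/4+O(j^2)$, a contradiction.
\end{proof}

\begin{remark}
Since $h^j\in I^{3j-3}$ for all $j$, the polynomial $h$ has order at least $3$
at every minimal prime of $I$. So $h\in I^{(3)}\setminus I^3$, although the
prism is net-free. Thus Corollary~\ref{net} fails for cubes already on six
vertices. The counterexample in \cite{NS} has ten.
\end{remark}

\begin{theorem}\label{nonnoeth}
There is a graph $G$ on $950$ vertices such that, over every field, the
symbolic Rees algebra $\bigoplus_kI_G^{(k)}\tau^k$ is not Noetherian.
Consequently $\bigoplus_k\ini(I_G^{(k)})\tau^k$ is not finitely generated for
any monomial order.
\end{theorem}

We deduce this from a theorem of Castravet, Laface, Tevelev and Ugaglia
\cite{CLTU}: over an algebraically closed field of any characteristic, the
pseudo-effective cone of the moduli space $\overline M_{0,10}$ is not
polyhedral.

\para
Let $\cU$ be the set of the $466$ subsets of $[9]$ with at least three
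elements. Put $A_0=K[z_i-z_j\mid i,j\in[9]]$, and let $\fa_W\subset A_0$ be
the ideal $(z_i-z_j\mid i,j\in W)$ for $W\subset[9]$. Define
$$A=\bigoplus_{m\in\mathbb N^{\cU}}A_m,\qquad
A_m=\bigcap_{U\in\cU}\fa_U^{m_U}.$$

\begin{lemma}\label{moduli}
The algebra $A$ is not finitely generated.
\end{lemma}

\begin{proof}
The construction commutes with field extension, so we may assume that $K$ is
algebraically closed. By Kapranov's description
(\cite{Kap}, see also \cite[\S6.2]{Has}), $\overline M_{0,10}$ is obtained
from $\mathbb P^7=\operatorname{Proj}A_0$ by blowing up nine points in general
position, and then the proper transforms of their linear spans of dimensions
$1,\dots,5$ in turn. We can take these centers to be the $V(\fa_U)$ with
$3\le|U|\le8$. The exceptional divisor $E_U$ measures the $\fa_U$-adic order.

Let $H$ be the pullback of the hyperplane class. A nonzero form of degree $e$
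in $A_m$ gives an effective divisor of class
$eH-\sum_{U\ne[9]}m_UE_U$. Every prime divisor other than the $E_U$ arises in
this way. If $A$ had finitely many homogeneous generators, their classes and
the $E_U$ would generate the effective cone. This contradicts \cite{CLTU}.
\end{proof}

\para
Take a complete graph on $[9]$ and a complete graph on
$C=\{c_U\mid U\in\cU\}$. Join $c_U$ to $i\in[9]$ whenever $i\notin U$.
Finally, attach a pendant edge $\{v,v'\}$ to each of these $475$ vertices $v$.
Let $G$ be the resulting graph.

Pendant edges are used in \cite[Theorem 1.5]{NS} to obtain monomial edge
ideals as localizations of binomial edge ideals. We use a localization of the
same kind, but we do not invert the differences $z_i-z_j$ with $i,j\in[9]$.

\begin{proof}[Proof of Theorem~\ref{nonnoeth}]
For $v\in[9]\cup C$, put $z_v=Y_{v'}/X_{v'}$, $t_v=X_v$ and
$\ell_v=Y_v-z_vX_v$. Let $\Lambda$ be obtained from $K[X_{v'}^{\pm1},z_v]$ by
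inverting all $z_c-z_v$ with $c\in C$ and $v\ne c$. Then
$S'=\Lambda[t_v,\ell_v]$ is a localization of $S$. We have
$[v',v]=X_{v'}\ell_v$, and $[v,w]\equiv t_vt_w(z_w-z_v)$ modulo the ideal
$(\ell)$ generated by all the $\ell_v$. Hence $I_GS'$ is generated by
\begin{itemize}
\item the $\ell_v$,
\item the $t_ct_v$ with $c\in C$ adjacent to $v\in[9]\cup C$,
\item the $t_it_j(z_i-z_j)$ with $i,j\in[9]$.
\end{itemize}
For $W\subset U\in\cU$, this ideal is contained in the prime
$$\mathfrak q_{U,W}=(\ell)+(t_c\mid c\in C,\ c\ne c_U)
+(t_i\mid i\in[9]\setminus W)+\fa_WS'.$$

Conversely, a prime $\mathfrak q\supset I_GS'$ omits at most one $t_c$ with
$c\in C$. If it omits $t_{c_U}$, take this $U$, and otherwise take $U=[9]$.
With $W=\{i\in[9]\mid t_i\notin\mathfrak q\}$, we get
$\mathfrak q\supset\mathfrak q_{U,W}$. Each $\mathfrak q_{U,W}$ is generated
by a regular sequence, so its powers are primary. Therefore
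$$I_G^{(k)}S'=\bigcap_{W\subset U\in\cU}\mathfrak q_{U,W}^k .$$
This ideal is graded by the exponents of the $t_v$ and the $\ell_v$.

For $m\in\mathbb N^\cU$, put $|m|=\sum m_U$ and
$$d_i=|m|\quad(i\in[9]),\qquad d_{c_U}=m_U+(9-|U|)\,|m|,\qquad
k=\sum_{c\in C}d_c .$$
For $\lambda\in\Lambda$, we have $\lambda t^d\in\mathfrak q_{U,W}^k$ if and
only if $\lambda\in\fa_W^e\Lambda$, where
$$e=k-\sum_{c\ne c_U}d_c-\sum_{i\in[9]\setminus W}d_i
=m_U-|U\setminus W|\cdot|m| .$$
A power with $e\le0$ means $\Lambda$, so only $W=U$ imposes a condition. As
$\Lambda$ is flat over $A_0$, the component of $I_G^{(k)}S'$ at $t^d$ is
$A_m\Lambda\,t^d$.

Suppose that the symbolic Rees algebra is Noetherian. Then it is finitely
generated, and $\bigoplus_kI_G^{(k)}S'\tau^k$ is finitely generated over
$\Lambda$. The map $m\mapsto(d,k)$ is linear and injective. By Gordan's lemma,
the products of homogeneous generators whose degrees lie in the image of
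$\mathbb N^\cU$ are generated by finitely many of them. So
$\bigoplus_mA_m\Lambda$ is finitely generated over $\Lambda$.

Let $N_m$ be the quotient of $A_m$ by the sum of the $A_{m'}A_{m''}$ with
$m'+m''=m$ and $m',m''\ne0$. We have shown that
$N_m\otimes_{A_0}\Lambda=0$ for all but finitely many $m$. Now $N_m$ is a
finitely generated graded $A_0$-module, $\fa_{[9]}$ is the homogeneous maximal
ideal of $A_0$, and $\fa_{[9]}\Lambda\ne\Lambda$. By Nakayama's lemma, $N_m=0$
for these $m$. Thus $A$ is finitely generated, contrary to Lemma~\ref{moduli}.

The last assertion follows because generators of the initial algebra lift to
generators of the symbolic Rees algebra.
\end{proof}

\end{document}
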